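# Quantum quasicrystal ground states of every even order: a rigorous study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that bosons in two dimensions, interacting through an isotropic pair potential, can have a quasicrystalline ground state of any even order $n\ge8$. No ansatz restricts the competing states, and the result holds for the exact many-body Hamiltonian as well as in mean-field theory. For a potential with an oscillating tail $o(r^{-3/2})$, the ground state has long-range order at $n$ equally spaced wave vectors, with amplitudes as close to their maximum as we wish. For an open set of potentials, which includes finite-range and Lifshitz-type ones, the same order persists up to any prescribed length. For these short-range potentials the mean-field ground state is also superfluid.

## I. Introduction

Quasicrystals combine sharp diffraction peaks with rotational symmetries that no lattice can have. Showing that such a structure minimizes the energy is difficult, because it must beat every competitor, including large periodic approximants, polycrystals and disordered patterns.

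For classical soft matter, two competing length scales are known to favour decagonal and dodecagonal patterns [1,2]. Designed local free energies favour higher orders as well [3].

On the quantum side, dodecagonal clusters survive moderate quantum fluctuations in Monte Carlo simulations [4], and they appear in a generalized Gross–Pitaevskii model [5]. Mendoza-Coto *et al.* [6] found a superfluid dodecagonal quasicrystal phase (QCP) at zero temperature, by comparing a few mean-field ansätze for Lifshitz-type potentials. Later work studied its loss of superfluidity [7], obtained octagonal and decagonal phases [8], and proposed a dipolar realization [9]. All of this evidence is numerical. Rigorously, the uniform mean-field state is known to lose stability at high density when the Fourier transform of the potential changes sign, but the resulting pattern was not identified [10].

In this paper we prove that the QCP has the lowest energy among all states, for every even $n\ge8$ and without the mean-field approximation. The key step is a sharp inequality. If a nonnegative density diffracts only on rings whose radii are lengths of cyclotomic integers, then the unit ring carries weight at most $n$. Only a regular $n$-fold star comes close to this value.

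Several ingredients are borrowed. Potentials with prescribed zeros in Fourier space were used for periodic crystals by Sütő [11] and by Edlund, Lindgren and Nilsson Jacobi [12]; the latter also added negative wells. Our use of orthogonality follows Lovász's bound for graphs [13], and Lemma 2 adapts the classical bilinear restriction estimate [14]. Adding ever weaker interactions of ever longer range is familiar from nonperiodic lattice models [15].

Section II defines the model and states the results. Section III gives the variational upper bound, and Section IV proves the sharp inequality. Section V applies it to states of low energy. Sections VI, VII and VIII treat long-range order, stability and superfluidity. Section IX concludes.

## II. Model and methodology

In the dimensionless units of Ref. [6], the Hamiltonian is

$$H=-\frac12\sum_i\nabla_i^2+U\sum_{i<j}v(x_i-x_j).\tag{1}$$

The $N$ bosons live on a torus of area $A$ and shortest period $L$, on which $v(x)=A^{-1}\sum_k\hat v(k)e^{ik\cdot x}$. We write $\rho=N/A$ and $u=\rho U$. The limit $L\to\infty$ is taken at fixed $\rho$, with tori of any shape.

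Each state defines a stationary random density $\nu$ of mean 1 on the plane. For a many-body state $\Psi$, we draw positions from $|\Psi|^2$, give each particle mass $1/\rho$, extend periodically and translate at random. For a mean-field orbital with $A^{-1}\int|\psi|^2=1$, we take a random translate of $|\psi|^2$.

Let $\nu_k$ be the Fourier coefficients of $\nu$, and let $\sigma=\sum_{k\ne0}\mathbb E|\nu_k|^2\delta_k$ be the structure factor. Up to a factor $u/2$ and a state-independent constant, the energy per particle in both theories is

$$\mathcal E=\frac2uE_{\rm kin}+\int\hat v\,d\sigma,\tag{2}$$

where $E_{\rm kin}$ is the kinetic energy per particle.

We regard wave vectors as complex numbers. Let $\zeta=e^{2\pi i/n}$, and let $\mu_n$ be the group of $n$th roots of unity. A *star* is a set $S=k\mu_n$ with $|k|=1$. With $w_\ell$ the normalized Gaussian of width $\ell$, the order parameter is

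$$Q_\ell=\mathbb E\,\max_S\,\min_{k\in S}|\hat\nu_\ell(k)|,\qquad \hat\nu_\ell(k)=\int w_\ell(x)e^{-ik\cdot x}\,d\nu(x).\tag{3}$$

Always $Q_\ell\le1$. A value near 1 means that, in a typical window of size $\ell$, the particles cluster on the common crests of $n$ plane waves.

For a periodic density, $Q_\ell\to0$ as $\ell\to\infty$. Indeed, $2\cos(2\pi/n)$ is irrational, so no lattice contains a star. By compactness, every star then has a vector at distance at least some $c>0$ from the reciprocal lattice.

We measure potentials in the norm $\|\hat v\|_*=\sup_k(1+|k|)^3|\hat v(k)|$. For every even $n\ge8$ and $\varepsilon\in(0,1)$, there are constants $u_0$ and $\rho_0$ for which the following two theorems hold.

**Theorem 1 (long-range order).** *For each $\rho\ge\rho_0$ there is a smooth isotropic potential $v(r)=o(r^{-3/2})$, with $\hat v$ continuous, compactly supported and negative only in one thin shell, such that for all $u\ge u_0$ the exact ground states satisfy*
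$$\liminf_{L\to\infty}Q_\ell\ge1-\varepsilon\quad\text{for every }\ell\ge1.$$
*The same holds in mean-field theory, with $v$ independent of $\rho$. There, no periodic density attains the ground-state energy.*

**Theorem 2 (stability).** *For each $\ell_0$ there is a nonempty $\|\cdot\|_*$-open set of potentials with the following property. For $u\ge u_0$, $\rho\ge\rho_0$ and $L$ large, every exact or mean-field ground state has $Q_\ell\ge1-\varepsilon$ for $1\le\ell\le\ell_0$. The set contains smooth isotropic potentials of finite range, and potentials of the Lifshitz form $\hat v=e^{-s^2k^2}\sum_jD_jk^{2j}$. For these, the mean-field superfluid fraction has a positive lower bound independent of $L$.*

To construct the potentials, let $1,\zeta,\dots,\zeta^{d-1}$ be the integral basis of $\mathbb Z[\zeta]$. For an integer $M\ge2$, set

$$R=\Big\{\Big|\sum_{j<d}m_j\zeta^j\Big|:\ m_j\in\mathbb Z,\ |m_j|<M\Big\}\setminus\{0\},\qquad\kappa=\min R.$$

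The *rings* are the circles $|k|=r$ with $r\in R$. Let $b$ be a smooth even function, nonincreasing on $[0,\infty)$, with $b(0)=1$ and support in $[-1,1]$. Put $b_{r,\delta}(k)=b((|k|-r)/\delta)$ and

$$\hat v_\delta=\Lambda\Big(\chi_0-\sum_{r\in R}b_{r,\delta}\Big)-b_{1,\delta}.\tag{4}$$

Here $0\le\chi_0\le1$ is a smooth, radial, compactly supported cutoff, equal to 1 on a large disc. We take $\delta\le\delta_0$, where $\delta_0$ is so small that the wells $b_{r,\delta}$ are disjoint, lie in that disc and avoid $|k|\le\kappa/2$.

Thus $\hat v_\delta$ equals $-1$ on the unit ring and $0$ on the other rings, and it increases as $\delta$ decreases. Let $\mathcal V$ be the set of countable convex combinations of the $\hat v_\delta$.

The constants are fixed in this order: a tolerance $\gamma\in(0,1)$, then $M$, $\chi_0$, $\Lambda$, then $u_0$ and $\rho_0$, and finally the widths $\delta$.

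## III. Variational estimates

Let $k_j$ be a reciprocal vector of the torus nearest to $\zeta^j$. Our trial orbital is

$$\psi(x)=M^{-d/2}\sum_{0\le m_j<M}\exp\Big(i\sum_jm_jk_j\cdot x\Big).$$

For large $L$, the density $|\psi|^2$ has Fourier coefficients $\prod_j(1-|m_j|/M)$ at the distinct vectors $\sum_jm_jk_j$ with $|m_j|<M$. The nonzero vectors approach the rings as $L\to\infty$. We choose $M$ so that those approaching $\mu_n$ carry weight at least $n-\gamma/4$.

The kinetic energy is at most $(dM)^2$. The product state built from $\psi$ has structure factor $(1-1/N)\sigma+N^{-1}\sum_{k\neq0}\delta_k$. This adds at most $C/\rho+o(1)$ to $\mathcal E$, with $C$ independent of the widths. Hence there are $u_0$ and $\rho_0$ such that, in both theories,

$$\limsup_{L\to\infty}\min\mathcal E\le-n+\gamma/2\qquad(\hat v\in\mathcal V,\ u\ge u_0,\ \rho\ge\rho_0).\tag{5}$$

We also need bounds valid for arbitrary states. Write $\int\hat v_\delta\,d\sigma=\Lambda X-Y$, where

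$$X=\int\Big(\chi_0-\sum_rb_{r,\delta}\Big)d\sigma,\qquad Y=\int b_{1,\delta}\,d\sigma.$$

Choose $g\ge c(1+|x|^2)^{-2}$ with $\int g=1$ and $\hat g$ supported in $|k|\le\kappa/2$. It can be obtained by convolving $(1+|x|^2)^{-2}$ with a nonnegative band-limited function. Put $\xi=\nu*g-1$. Every Schwartz function $\phi$ satisfies $|\phi|\le B_\phi g$ for some constant $B_\phi$. Since $\nu\ge0$,

$$|\nu*\phi|\le B_\phi(1+\xi),\qquad\mathbb E\xi^2\le X.\tag{6}$$

Applying this to $\phi(x)e^{iq\cdot x}$ bounds the $\sigma$-weight of every unit disc by $C(1+X)$. So, for some $C_0\ge1$ depending only on $\kappa$,

$$\int(1+|k|)^{-3}d\sigma\le C_0(1+X),\qquad Y\le C_0(1+X).\tag{7}$$

We take $\Lambda\ge4C_0$. Suppose that $\hat v\ge\hat v_\delta-(1+|k|)^{-3}$ and that a state has $\int\hat v\,d\sigma\le0$. Then $\Lambda X\le2C_0(1+X)$, so

$$X\le4C_0/\Lambda\le1,\qquad\int(1+|k|)^{-3}d\sigma\le2C_0.\tag{8}$$

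With $\delta=\delta_0$, this applies to every potential within distance 1 of $\mathcal V$. A perturbation of norm $\beta$ therefore changes the energy of such a state by at most $2C_0\beta$.

## IV. Selection of the symmetry

The following inequality is the core of the paper.

**Proposition 1.** *Let $\nu$ be a stationary random function with $0\le\nu\le B$. Let $P$ be its spectral weight on the unit circle, and let $\eta$ be the spectral weight of $\nu-1$ off the rings, the origin included. For every $\varepsilon'>0$ there is $C=C(R,B,\varepsilon')$ such that*
$$c_n(1-Q_\ell)\le n-P+\varepsilon'+C\eta\quad\text{for all }\ell,\tag{9}$$
*where $c_n>0$ depends only on $n$.*

The quantities $Q_\ell$, $P$ and $\eta$ are averages over ergodic components, so we may assume that $\nu$ is ergodic. Since $P\le B^2$, it suffices to prove (9) with the last two terms replaced by $o(1)$. In this section, $o(1)$ denotes a quantity tending to zero with $\eta$, uniformly at fixed $R$ and $B$. Dividing by the mean, which is $1+o(1)$, we may assume $\mathbb E\nu=1$.

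### A. Allowed angles

Call a unit complex number $z$ *allowed* if $|1-z|\in R$. Put $T=\mu_{\operatorname{lcm}(n,12)}$ and $Z=(\mu_4\cup\mu_6)\setminus\mu_n$.

**Lemma 1.** *Every allowed $z$ of finite order lies in $\mu_n\cup Z$. There is a map $\pi$ from the unit circle to $T$ such that $\pi(tk)=t\pi(k)$ for $t\in T$, and $\pi(zk)=-\pi(k)$ for every allowed $z$ of infinite order.*

*Proof.* Let $K=\mathbb Q(\zeta)$ and $K_0=K\cap\mathbb R$. If $z$ is allowed, then $c=z+z^{-1}=2-q\bar q$ for some $q\in\mathbb Z[\zeta]$. So $c$ is an algebraic integer of $K_0$, and all its conjugates are at most 2.

Suppose $z$ has finite order $m$. If $z\in K$, then $z\in\mu_n$. Otherwise an automorphism fixes $\zeta$ and inverts $z$, which forces $\gcd(m,n)\le2$. Then $K\cap\mathbb Q(z)=\mathbb Q$, so $c$ is a rational integer and $z\in\mu_4\cup\mu_6$.

Suppose $z$ has infinite order. By Kronecker's theorem some conjugate of $c$ is less than $-2$. Hence the quadratic extension $K'=K_0(z)$ has a real embedding. Fix one such embedding $\iota$ for each field $K'$ that occurs. Every allowed $z\in K'$ satisfies $\iota z+1/\iota z\le2$ and $\iota z\neq1$, so $\iota z<0$. Thus $-z$ lies in the torsion-free group
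$$G_{K'}=\{x\in K':|x|=1,\ \iota x>0\}.$$

We claim that the product of $T$ and these groups is direct. The Galois group $G$ of their compositum over $K_0$ acts on $G_{K'}$ by $x\mapsto x^{\chi_{K'}(h)}$, $h\in G$, where the $\chi_{K'}$ are distinct characters with values $\pm1$. A relation $t\prod x_{K'}=1$ gives $\prod x_{K'}^{|T|}=1$. Applying $y\mapsto\prod_{h\in G}h(y)^{\chi_{K'}(h)}$ gives $x_{K'}^{|T||G|}=1$, so $x_{K'}=1$.

Define $\pi$ on this product as the projection onto $T$, and extend it to the circle by choosing coset representatives. ∎

### B. Bragg peaks

We use the weighted inner product $\langle f,f'\rangle_\nu=\mathbb E(\nu\bar ff')$. Norms without a subscript are ordinary $L^2$ norms.

Let $\alpha_q$ be the projection of $\nu$ onto the translation eigenspace with wave vector $q$. By ergodicity, eigenspaces have dimension at most one and $|\alpha_q|$ is a constant $a_q\le1$. Therefore
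$$\langle1,\alpha_k\rangle_\nu=\|\alpha_k\|_\nu^2=a_k^2,\qquad|\langle\alpha_k,\alpha_{k'}\rangle_\nu|=a_ka_{k'}a_{k'-k}.$$

Below, $k$ and $k'$ are unit vectors, and $P_0=\sum_ka_k^2\le P$. A nonzero vector is a difference $k'-k$ in at most two ways. Cauchy–Schwarz gives
$$\sum_{k\ne k',\ k'/k\text{ not allowed}}|\langle\alpha_k,\alpha_{k'}\rangle_\nu|\le P_0\sqrt{2\eta}=o(1).\tag{10}$$

Call $\Theta\subset T$ a *transversal* if it has exactly one element in each coset of $\mu_n$ and no two of its elements have ratio in $Z$.

For each $t\in T$ there are two transversals that differ only by replacing $t$ with $\zeta t$. To see this, mark both $t$ and $\zeta t$, and then choose elements of the other cosets one at a time. A coset contains at most two elements of $Z$, so each step excludes at most $|Z|+2$ choices. This is less than $n$, because $|Z|=4$ for $n=8$ and $|Z|\le6$ always.

For a transversal $\Theta$, put $J=\pi^{-1}(\Theta)$, $f_J=\sum_{k\in J}\alpha_k$ and $p_J=\sum_{k\in J}a_k^2$. By Lemma 1, no two elements of $J$ have an allowed ratio. So (10) gives
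$$0\le\|1-f_J\|_\nu^2=1-p_J+o(1).\tag{11}$$

The $n$ sets $\zeta^jJ$ partition the circle, and each satisfies (11). Hence
$$P_0\le n+o(1),\qquad\|1-f_J\|_\nu^2\le n-P_0+o(1).\tag{12}$$

Now subtract the functions $f_J$ of the two transversals above:
$$\Big\|\sum_{\pi(k)=t}(\alpha_k-\alpha_{\zeta k})\Big\|_\nu^2\le4(n-P_0)+o(1).$$
By Lemma 1, the cross terms between different $k$ involve no allowed ratio, so (10) controls them. Summing over $t$,
$$D:=\sum_k\|\alpha_k-\alpha_{\zeta k}\|_\nu^2\le4|T|(n-P_0)+o(1).\tag{13}$$

Let $\Delta=\inf_S\sum_{k\in S}(1-a_k)$. We claim that
$$\Delta\le C_n(n-P_0)+o(1),\tag{14}$$
where $C_n$ denotes constants depending only on $n$. Since $\Delta\le n$, we may assume that $n-P_0$ and $D$ are small.

Let $p_S$ and $D_S$ be the contributions of a star $S$ to $P_0$ and $D$. For $0<\tau\le1/(4n^3)$, call $S$ *good* if $p_S>0$ and $D_S\le\tau p_S$. The other stars have total weight at most $D/\tau$.

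On a good star, neighbouring amplitudes differ by at most $\sqrt{\tau p_S}$, so every $a_k\ge\frac12\sqrt{p_S/n}$. Also,
$$\|\alpha_k-\alpha_{\zeta k}\|_\nu^2\ge2a_ka_{\zeta k}(1-a_{(\zeta-1)k}).$$
It follows that $1-a_{(\zeta-1)k}\le2n\tau$ for all $k\in S$.

The function $q\mapsto\sqrt{1-a_q}$ is even and subadditive. Indeed, if $e_q$ is a unimodular eigenfunction, then $2(1-a_q)=\min_{|z|=1}\|e_q-z\|_\nu^2$, and products of eigenfunctions are eigenfunctions. If there is no eigenfunction, then $a_q=0$ and subadditivity is trivial. We distinguish two cases.

*Case 1: $n$ is not a power of 2.* Then $\zeta-1$ is a unit of $\mathbb Z[\zeta]$, so $k$ is a fixed integer combination of the vectors $(\zeta-1)\zeta^jk$. Thus $1-a_k\le C_n\tau$ on every good star. A good star exists whenever $\tau>D$, since the others have weight less than 1. So $\Delta\le C_nD$, and (13) gives (14).

*Case 2: $n$ is a power of 2.* Now $\zeta-1$ divides 2. We fix $\tau$, depending only on $n$, so that $\sqrt{1-a_{2k}}\le1/4$ on good stars.

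Let $k$ and $k'=zk$ lie in good stars. Every vector $2k-2\zeta^jk'$ has amplitude at least $3/4$. As $\eta$ is small, it is zero or lies on a ring, so its squared length is in $\mathbb Z[\zeta]$. Taking $j=0,1$ shows that
$$4(\zeta-\zeta^{-1})z=4(\zeta z+\zeta^{-1}z^{-1})-4\zeta^{-1}(z+z^{-1})\in\mathbb Z[\zeta].$$
Hence $z\in K$, and $z$ is integral away from 2. There is only one prime of $K$ above 2 and $z\bar z=1$, so $z$ is integral there too. Kronecker's theorem gives $z\in\mu_n$.

There is therefore exactly one good star $S$, and $\Delta\le n-p_S\le n-P_0+D/\tau$. Again (14) follows.

### C. Diffuse weight

We must still show that continuous spectrum on the unit circle cannot help.

**Lemma 2.** *Let $I,I'$ be closed arcs of the unit circle with $I\cap(\pm I')=\emptyset$. If $f,f'\in L^2$ have spectra in $I$ and $I'$, then $\|f\bar f'\|\le C_{I,I'}\|f\|\,\|f'\|$. If the spectral measure of $f$ has no atoms, then $f\bar f'$ has no spectral weight on any circle centred at the origin.*

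*Proof.* Let $W(x)=w(x/s)$, where $w\neq0$ is a Schwartz function with $\hat w$ supported in the unit disc. Almost surely, the Fourier transforms of $Wf$ and $Wf'$ are supported within $1/s$ of $I$ and $I'$. The map $(k,k')\mapsto k-k'$ is an injective immersion on $I\times I'$. So one neighbourhood meets any translate of the other in area $O(s^{-2})$. Cauchy–Schwarz and Plancherel give
$$s^{-2}\!\int|W|^4|ff'|^2\le C\Big(s^{-2}\!\int|Wf|^2\Big)\Big(s^{-2}\!\int|Wf'|^2\Big).$$
Truncate $|ff'|^2$ on the left, let $s\to\infty$ and use the mean ergodic theorem. Removing the truncation proves the first claim.

For the second claim, note that $|k-k'|=r$ forces $k'=e^{\pm i\theta}k$ for a fixed angle $\theta$. Cut $I$ into arcs $I_j$ of length $h$, and write $f=\sum f_j$ accordingly. The part of $f_j\bar f'$ on the circle of radius $r$ has spectrum in $(1-e^{\pm i\theta})I_j$, and these sets have bounded overlap. This part is unchanged if $f'$ is replaced by its component $f'_j$ with spectrum within $h$ of $e^{\pm i\theta}I_j$. The weight on the circle is thus at most
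$$C\sum_j\|f_j\|^2\|f'_j\|^2\le C'\max_j\|f_j\|^2\,\|f'\|^2,$$
which tends to zero with $h$. ∎

Let $\nu^c=\nu-\sum_q\alpha_q$, the sum running over all wave vectors. This sum is a conditional expectation of $\nu$, so $|\nu^c|\le B$.

Take three smooth functions on the unit circle with values in $[0,1]$ and sum at least 1, each supported in an arc shorter than a half circle. One of them, $\chi$, has integral $s\ge(P-P_0)/3$ against the spectral measure of $\nu^c$. Let $F$ be the unit-circle part of $\nu^c$, multiplied by $\chi$ in Fourier space. Then $\langle1,F\rangle_\nu=s$ and $\|F\|^2\le s$.

We first show that
$$\|F\|_\nu^2=\|F\|^2+o(1).\tag{15}$$
Using a smooth multiplier, split $\nu-1=\nu_{<}+\nu_{>}$, with spectra in $|q|<\kappa$ and $|q|\ge\kappa/2$. Both parts are uniformly bounded, and $\|\nu_<\|^2\le\eta$.

Extend $\chi$ to a smooth compactly supported multiplier that is bounded by 1 and vanishes on the other rings. Applied to $\nu^c$, it gives a uniformly bounded $F'$ with $\|F-F'\|^2\le\eta$. Hence
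$$\mathbb E|\nu_<||F|^2\le2\,\mathbb E|\nu_<||F'|^2+2\|\nu_<\|_\infty\,\eta=o(1).$$

Next write $F=\sum F_j$, using a fixed partition into arcs of length at most $\kappa/8$. For equal or adjacent arcs, $F_j\bar F_{j'}$ has spectrum in $|q|\le\kappa/4$, so $\mathbb E(\nu_>F_j\bar F_{j'})=0$. For the other pairs, Lemma 2 shows that $F_j\bar F_{j'}$ is bounded in $L^2$ and has no weight on the rings. These terms are $O(\sqrt\eta)$, and (15) follows.

Now let $p=1-n^{-1}\sum_{|k|=1}\alpha_k$. This is the average of the $n$ functions $1-f_{\zeta^jJ}$, so (11) gives
$$\|p\|_\nu^2\le1-P_0/n+o(1).$$

The product $\bar\alpha_kF$ has an atomless spectral measure on the unit circle centred at $-k$. Two distinct circles meet in at most two points. So these products are mutually orthogonal and have no weight on the rings or at the origin. Hence $\langle p,F\rangle_\nu=s+o(1)$.

Cauchy–Schwarz and (15) now give $s\le1-P_0/n+o(1)$. Since $P-P_0\le3s$,
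$$n-P\ge(1-3/n)(n-P_0)-o(1).$$
Together with (14), this yields $c_n\Delta\le n-P+o(1)$.

Finally, $\mathbb E|\hat\nu_\ell(k)|\ge a_k$, because $\hat\nu_\ell(k)$ has projection $\alpha_k$ on the eigenspace of $k$. Moreover $|\hat\nu_\ell(k)|\le\hat\nu_\ell(0)$, which has mean 1. Therefore $Q_\ell\ge1-\Delta$, and Proposition 1 is proved. ∎

## V. Ground-state characterization

**Proposition 2.** *The constants $\gamma$, $\chi_0$ and $\Lambda$ can be chosen so that the following holds. If $\delta_i\to0$ and a sequence of states satisfies*
$$\limsup_i\int\hat v_{\delta_i}\,d\sigma_i\le-n+\gamma,$$
*then $\liminf_iQ_\ell\ge1-\varepsilon/2$ for every $\ell\ge1$.*

*Proof.* By (8), eventually $X_i\le x:=4C_0/\Lambda$. Also $\liminf Y_i\ge n-\gamma$.

Take a radial Schwartz function $\phi\ge0$ with $\int\phi=1$, compactly supported $\hat\phi$, and small first moment $a=\int|y|\phi(y)\,dy$. Choose $\chi_0=1$ on the support of $\hat\phi$. Put $B=B_\phi$ and $\nu_i'=\min(\nu_i*\phi,B)$. By (6),
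$$\|\nu_i*\phi-\nu_i'\|\le B\sqrt x.$$

Convolution with $\phi$ changes $Q_\ell$ by at most $a(1+\int|\nabla w_\ell|)\le3a$. The truncation changes it by at most $B\sqrt x$.

Fix $\ell$ and pass to a subsequence that realizes the lower limit. We may also assume that $\nu_i'$ converges in law to a stationary function $\nu'$, in the weak-$*$ topology of $[0,B]$-valued functions. The spectral measures converge vaguely. The order parameter converges too, since the functions $w_\ell e^{-ik\cdot x}$ with $|k|=1$ form a compact subset of $L^1$.

Any compact set that avoids the rings eventually avoids the wells, and $|\hat\phi|\ge1-a$ on the unit circle. So $\nu'$ satisfies
$$\eta\le(1+B)^2x,\qquad\sqrt P\ge(1-a)\sqrt{n-\gamma}-B\sqrt x.$$
Proposition 1 gives
$$1-\liminf_iQ_\ell\le3a+B\sqrt x+c_n^{-1}(n-P+\varepsilon'+C\eta).$$

Choose $\gamma$, $a$ and $\varepsilon'$ small in terms of $n$ and $\varepsilon$ alone. This fixes $M$, $\chi_0$, $B$, $C_0$ and $C$. Then choose $\Lambda$ so large that the right side is at most $\varepsilon/2$. ∎

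## VI. Long-range order

We now prove Theorem 1. Fix $\rho\ge\rho_0$, or work in mean-field theory. We need two properties of the ground-state energy.

First, the limit $e(V)=\lim_{L\to\infty}\min\mathcal E$ exists for $V\in\mathcal V$. By (8), it suffices to show this for a nearby smooth potential of finite range, for which the usual cutting argument [16] applies.

Take a ground state on a torus of shortest period $L$, and a unit cell of perimeter $O(A/L)$. Transfer the state to the plane by multiplying it by $\prod_ih(x_i)$. Here the squares of the lattice translates of $h$ sum to 1, and $h$ varies only within distance 1 of the cell boundary. This preserves the norm. For a suitable translate of the state, the kinetic energy changes by $O(A/L)$. So does the interaction energy, because (8) bounds the mean number of close pairs per unit area.

Fill any much larger torus with non-interacting copies of this state. Put the missing fraction $O(1/L)$ of the particles in the constant orbital, or renormalize $\psi$ in mean-field theory. Bose symmetry can be ignored, since the absolute ground state is symmetric. The upper limit of $\min\mathcal E$ thus exceeds its value on the first torus by at most $O(1/L)$, so the limit exists.

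Second, $e(V)$ is equicontinuous in $t=1/u\in(0,1/u_0]$, uniformly for $V\in\mathcal V$. On each torus, the infimum $m(t)$ of (2) is concave and nondecreasing for $t\ge0$. Convolve the probability density of a near-minimizer at $t=0$ with a Gaussian of width $s$ in each particle coordinate. Its square root has $E_{\rm kin}\le1/(4s^2)$, and by (8) the interaction term changes by $O(s^2)$. Optimizing $s$ gives $m(t)-m(0)\le C\sqrt t$. By concavity, $|m(t)-m(t')|\le C|t-t'|^{1/2}$.

We now choose widths $\delta_j\le\delta_{j-1}/2$ inductively, and define
$$V_j=\sum_{i<j}2^{-i}\hat v_{\delta_i}+2^{1-j}\hat v_{\delta_j},\qquad\hat v=\sum_{i\ge1}2^{-i}\hat v_{\delta_i}.$$

As $\delta_j$ decreases to zero, $e(V_j)$ increases, and it is bounded by (5). It therefore converges, and equicontinuity makes the convergence uniform in $u\ge u_0$. Choose $\delta_j$ so small that any further decrease raises $e(V_j)$ by at most $4^{-j-1}\gamma$.

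For $i>j$, the potential $V_i$ lies below the one obtained from $V_j$ by replacing $\delta_j$ with $\delta_i$. Since $V_i\to\hat v$ in norm,
$$e(\hat v)\le e(V_j)+4^{-j-1}\gamma.\tag{16}$$

Consider any sequence of states with $L\to\infty$ and $\mathcal E\to e(\hat v)$. Using them as trial states for $V_j$, we obtain from (16)
$$\limsup\int(\hat v-V_j)\,d\sigma\le4^{-j-1}\gamma.$$
But $\hat v-V_j\ge2^{-j-1}(\hat v_{\delta_{j+1}}-\hat v_{\delta_j})$, so
$$\limsup\int(\hat v_{\delta_{j+1}}-\hat v_{\delta_j})\,d\sigma\le2^{-j-1}\gamma.$$

Sum these bounds, and use $\hat v_{\delta_1}\le\hat v$ and (5). For every $j$,
$$\limsup\int\hat v_{\delta_j}\,d\sigma\le-n+\gamma.$$
Letting $j$ grow slowly along the sequence, we meet the hypothesis of Proposition 2. This proves the bound on $Q_\ell$ for all $\ell\ge1$.

A periodic mean-field minimizer, repeated on larger and larger tori, would form such a sequence. This is impossible, because its $Q_\ell$ tends to zero as $\ell\to\infty$.

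It remains to estimate the tail. Use the large-argument form of the Bessel function $J_0$ and integrate by parts twice. A well of width $\delta$ then contributes $O\big(\delta r^{-1/2}(1+\delta r)^{-2}\big)$ to $v(r)$ for $r\ge1$. Apart from the rapidly decaying contribution of $\chi_0$,
$$r^{3/2}|v(r)|\le C\sum_j2^{-j}\frac{\delta_jr}{(1+\delta_jr)^2},$$
which tends to zero by dominated convergence. Theorem 1 is proved. ∎

## VII. Stability of the QCP

Fix $\ell_0$. For all small enough $\delta$, every state with $\int\hat v_\delta\,d\sigma\le-n+\gamma$ has $Q_\ell\ge1-\varepsilon$ for $1\le\ell\le\ell_0$. Otherwise there would be counterexamples with $\delta_i\to0$ and $\ell_i\to\ell$. Since $|Q_\ell-Q_{\ell_i}|\le\int|w_\ell-w_{\ell_i}|$, they would contradict Proposition 2.

Fix such a $\delta$, and let $\|\hat v-\hat v_\delta\|_*<\gamma/(16C_0)$. By (8), this perturbation changes the energy of the trial state by at most $\gamma/8$. By (5), the ground state of $\hat v$ then has $\mathcal E\le-n+5\gamma/8+o(1)$ as $L\to\infty$. Using (8) once more,
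$$\int\hat v_\delta\,d\sigma\le-n+3\gamma/4+o(1).$$
This gives the order asserted in Theorem 2.

The potential $v_\delta$ is a radial Schwartz function. It can be approximated in the Schwartz topology by smooth radial functions of compact support. It can also be approximated by partial sums of its Hermite expansion, which have the Lifshitz form. Both types therefore occur in the open ball. The perturbation need not even be isotropic.

## VIII. Supersolidity within the QCP

Let $v$ be a Schwartz potential in this ball, and let $\psi\ge0$ be a mean-field ground state. The superfluid fraction along a unit vector $\hat e$ is
$$f_s=\min_\vartheta A^{-1}\int\psi^2|\hat e+\nabla\vartheta|^2,$$
where $\vartheta$ is periodic. Cauchy–Schwarz gives
$$f_s\ge\Big(A^{-1}\int\psi^{-2}\Big)^{-1}\ge\min\psi^2.\tag{17}$$
The harmonic mean, described as an upper bound in Ref. [6], is thus a lower bound, in agreement with Refs. [8,17].

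We use the following case of the uniform bounds of Lewin and Nam [10]. Suppose that $w$ is a Schwartz function. Suppose also that, for some $c>0$, $w-c\,\mathbf 1_{\rm disc}*\mathbf 1_{\rm disc}$ has nonnegative energy on all nonnegative $L^2$ densities. Then every nonzero solution $\psi\ge0$ of
$$-\nabla^2\psi+(w*\psi^2)\psi=\mu\psi$$
that is uniformly locally in $H^1$ satisfies $\inf\psi\ge C^{-1}\sqrt\mu\,e^{-C\mu}$, where $C$ depends only on $w$.

The argument for (7) applies equally to any $0\le f\in L^2$. With $\Lambda\ge4C_0$, it gives
$$\int\hat v|\hat f|^2\ge(\Lambda-2C_0)\int_{|k|\le\kappa/2}|\hat f|^2\ge\int(1+|k|)^{-3}|\hat f|^2.$$
The squared Fourier transform of a disc is $O((1+|k|)^{-3})$, so $w=2uv$ meets the hypothesis.

The periodic extension of our ground state solves this equation with
$$\mu=2E_{\rm kin}+2u\Big(\hat v(0)+\int\hat v\,d\sigma\Big).$$
By (7) and $\mathcal E\le0$, we have $2u\le\mu\le2u\hat v(0)$. So (17) gives a positive lower bound on $f_s$ that is independent of $L$. This completes the proof of Theorem 2. ∎

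## IX. Conclusions

We have proved that isotropic pair interactions can make a bosonic ground state quasicrystalline, with any even order $n\ge8$. Earlier studies reached $n=8$, 10 and 12 numerically. Here the comparison includes all states and holds for the exact Hamiltonian. The order survives for all couplings above a threshold, and only one shell of wave vectors needs to be attractive.

The results have the following limits:

- The potentials are designed and have many narrow nonnegative notches. We do not settle the phase diagrams of the simpler potentials in Refs. [6,8], and we have not evaluated $u_0$ or $\rho_0$.
- Order at all distances uses a slowly decaying tail that we have not shown to be integrable. For finite-range potentials we obtain order up to an arbitrary prescribed length.
- We do not show that the diffraction is purely Bragg.
- Superfluidity is proved only in mean-field theory, for the short-range potentials.

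Obtaining long-range order with a single finite-range potential is the natural next problem.

## References

1. R. Lifshitz and D. M. Petrich, Phys. Rev. Lett. **79**, 1261 (1997).
2. K. Barkan, M. Engel and R. Lifshitz, Phys. Rev. Lett. **113**, 098304 (2014).
3. S. Savitz, M. Babadi and R. Lifshitz, arXiv:1710.00832.
4. G. Pupillo, P. Ziherl and F. Cinti, Phys. Rev. B **101**, 134522 (2020).
5. V. Heinonen, K. J. Burns and J. Dunkel, Phys. Rev. A **99**, 063621 (2019).
6. A. Mendoza-Coto, R. Turcati, V. Zampronio, R. Díaz-Méndez, T. Macrì and F. Cinti, Phys. Rev. B **105**, 134521 (2022); arXiv:2110.12299.
7. M. Grossklags, M. Ciardi, V. Zampronio, F. Cinti and A. Mendoza-Coto, Results Phys. **65**, 107991 (2024).
8. M. Grossklags, D. Lima, V. Zampronio, F. Cinti and A. Mendoza-Coto, Phys. Rev. B **112**, 224107 (2025).
9. L.-J. He, F. Maucher and Y.-C. Zhang, arXiv:2607.10141.
10. M. Lewin and P. T. Nam, *Positive-density ground states of the Gross–Pitaevskii equation*, arXiv:2310.03495, Sec. 2.
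11. A. Sütő, Phys. Rev. Lett. **95**, 265501 (2005).
12. E. Edlund, O. Lindgren and M. Nilsson Jacobi, arXiv:1105.4762.
13. L. Lovász, IEEE Trans. Inf. Theory **25**, 1 (1979).
14. See T. Tao, *Recent progress on the restriction conjecture*, arXiv:math/0311181.
15. A. C. D. van Enter and J. Miękisz, Commun. Math. Phys. **134**, 647 (1990).
16. D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969).
17. A. J. Leggett, J. Stat. Phys. **93**, 927 (1998).
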